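\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\hscal}{\widehat{\scal}}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[Prescribed scalar curvature: a short proof]
{A short proof of the criterion for prescribing non-positive scalar
curvature on asymptotically hyperbolic manifolds}
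\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gicquaud proved that a non-positive function with suitable asymptotics is
the scalar curvature of a metric in a given asymptotically hyperbolic
conformal class if and only if its zero set has positive local Yamabe
invariant. We give a short proof of this theorem, including uniqueness and
the full range of decay rates. It rests on one weighted maximum principle
and one blow-up argument. No functional is minimized and no Fredholm theory
in weighted spaces is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq 3$ with scalar
curvature $\scal$, and set $N:=\frac{2n}{n-2}$ and
$a:=\frac{4(n-1)}{n-2}$. The conformal metric $\ghat=\phi^{N-2}g$ has a
given function $\hscal$ as its scalar curvature exactly when the positive
function $\phi$ solves
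\begin{equation}\label{eqPSC}
 -a\Delta\phi+\scal\,\phi=\hscal\,\phi^{N-1}.
\end{equation}

For $\hscal\leq 0$, solvability depends on the size of the zero set $\cZ$
of $\hscal$. This was shown on compact manifolds by Ouyang \cite{Ouyang},
Tang \cite{Tang} and Rauzy \cite{Rauzy}, and on asymptotically Euclidean
manifolds by Dilts and Maxwell \cite{DiltsMaxwell}. Sufficient conditions
on general complete manifolds, for H\"older continuous coefficients, can be
found in \cite{PRS}. The asymptotically hyperbolic case, which governs the
solvability of the Lichnerowicz equation on such manifolds, was settled by
Gicquaud \cite[Theorem 4.1]{GicquaudScalar}: a solution tending to $1$ at
the expected rate exists if and only if the local Yamabe invariant
$\cY_g(\cZ)$ is positive.

Our purpose is to give a simpler proof of this last result. The only
earlier proof we know of is the original one; the simplifications in
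\cite{GicquaudNew} concern compact manifolds. That proof first reduces to
bounded $\hscal$ by means of barriers on an exterior domain. It then makes
$\hscal-\scal$ compactly supported by the implicit function theorem,
minimizes a functional whose coercivity and semicontinuity have to be
established, and recovers the decay rate with a parametrix. Three of these
four stages rely on elliptic theory at infinity in weighted spaces
\cite{Lee,GicquaudSakovich}.

None of these stages occurs below. We make $\hscal$ slightly negative, so
that the Dirichlet problems with boundary value $1$ on an exhaustion of $M$
have solutions $\phi_j$ for trivial reasons. If $\rho$ is a defining
function and $m_j:=\max\phi_j$, the maximum principle gives, for some
$\delta'>0$,
\[
 |\phi_j-1|\leq C\bigl(\rho^{\delta'}+m_j\,\rho^{n/2}\bigr).
\]
The point of having two weights is that $m_j$ multiplies only the second
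one, which is square integrable however slowly $\hscal-\scal$ decays. If
$m_j\to\infty$, a limit of $\phi_j/m_j$ is therefore an $L^2$ function
carried by $\cZ$, and it shows that $\cY_g(\cZ)\leq 0$. If $m_j$ stays
bounded, the same maximum principle gives the decay rate and the $\phi_j$
subconverge to a solution.

Several ingredients are borrowed. Exhaustion by compact domains is
classical for \eqref{eqPSC}, see \cite{AvilesMcOwen,PRS}, and so is the use
of powers of $\rho$ in the maximum principle, see \cite{GrahamLee}.
Normalizing a divergent sequence to obtain a function carried by $\cZ$ is
the idea behind the coercivity proofs in
\cite{Rauzy,DiltsMaxwell,GicquaudScalar}, and most explicitly in
\cite[Section 4]{GicquaudNew}. Normalization by the maximum is familiar
for degenerate logistic equations on bounded domains \cite{Du}. Our proof
of necessity is essentially that of \cite{GicquaudScalar}, and uniqueness
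follows from a standard quotient argument in the spirit of
\cite{BrezisOswald}. What we add is the two-weight estimate with $L^p$ data
(Proposition \ref{propDecay}) and the observation that it can replace the
rest of the analysis at infinity in the existence proof.

Section \ref{secPrelim} fixes the setting and states the textbook estimates
we use. Section \ref{secYamabe} recalls the local Yamabe invariant. The
theorem is stated and proven in Section \ref{secMain}.

\section{Asymptotically hyperbolic manifolds and local estimates}
\label{secPrelim}
Let $M$ be the interior of a smooth compact connected manifold $\Mbar$ of
dimension $n\geq 3$ with non-empty boundary. Fix a defining function
$\rho$, that is, a smooth function on $\Mbar$, positive on $M$, with
$\rho=0$ and $d\rho\neq 0$ on $\partial M$. For $l\geq 2$ and
$\beta\in[0,1)$, a metric $g$ on $M$ is
\emph{$C^{l,\beta}$-asymptotically hyperbolic} when $g=\rho^{-2}\gbar$ for
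a $C^{l,\beta}$ metric $\gbar$ on $\Mbar$ with $|d\rho|_{\gbar}=1$ on
$\partial M$. The conformal transformation laws
\begin{align*}
 \Delta u&=\rho^2\Delta_{\gbar}u-(n-2)\rho\langle d\rho,du\rangle_{\gbar},\\
 \scal&=\rho^2\,\scal_{\gbar}+2(n-1)\rho\,\Delta_{\gbar}\rho
        -n(n-1)|d\rho|^2_{\gbar}
\end{align*}
and the identity $|d\log\rho|_g=|d\rho|_{\gbar}=1+O(\rho)$ give, for each
$s\in\bR$,
\begin{equation}\label{eqAsymptotics}
 \Delta\rho^s=\bigl(s(s+1-n)+O(\rho)\bigr)\rho^s,\qquad
 \scal=-n(n-1)+O(\rho).
\end{equation}
In particular, $\scal$ is bounded.

The M\"obius charts of \cite[Chapter 2]{Lee}, obtained by dilating charts
of $\Mbar$ by the factor $1/\rho(x)$, make every $x\in M$ the center of a
unit coordinate ball $B(x)\Subset M$ with the following properties,
uniformly in $x$: the coefficients of $g$ and $g^{-1}$ are bounded in
$C^2$, and $\rho/\rho(x)$ lies between two positive constants. The weighted
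local Sobolev space $X^{k,p}_\delta$ of \cite{GicquaudSakovich} is defined,
for $k\leq 2$, by the norm
\[
 \|u\|_{X^{k,p}_\delta}:=\sup_{x\in M}\rho(x)^{-\delta}\|u\|_{W^{k,p}(B(x))}.
\]
We get an equivalent norm if we replace $B(x)$ by the concentric ball
$B'(x)$ of half the radius or, as in \cite{GicquaudScalar}, by a geodesic
ball of fixed radius.

Let $n/2<p<\infty$ and let $D\Subset M$ be open with smooth boundary. Then
$W^{2,p}(D)$ embeds in $W^{1,2}(D)$, and compactly in $C^0(\overline D)$.
Thus an equation for a $W^{2,p}_{\mathrm{loc}}$ function can be tested
against any bounded $W^{1,2}$ function with compact support. We need three
standard facts about the Laplacian, see
\cite[Theorems 9.15, 9.11 and 8.16]{GilbargTrudinger}. Differential
inequalities are meant in the weak sense.
\begin{enumerate}[label=(E\arabic*)]
\item\label{itDirichlet} $\Delta$ is an isomorphism from
$\{u\in W^{2,p}(D):u|_{\partial D}=0\}$ onto $L^p(D)$.
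\item\label{itInterior} For $u\in W^{2,p}(B(x))$ we have, with $C$
independent of $x$,
\[
 \|u\|_{W^{2,p}(B'(x))}\leq
 C\bigl(\|\Delta u\|_{L^p(B(x))}+\|u\|_{L^p(B(x))}\bigr).
\]
\item\label{itMax} Let $w\in C^0(\overline D)\cap W^{1,2}(D)$ and
$H\in L^p(D)$. If $w\leq 0$ on $\partial D$ and $-\Delta w\leq H$ on the
open set $\{w>0\}$, then $w\leq C_D\|H\|_{L^p(D)}$. For $D=B(x)$, the
constant $C_D$ is independent of $x$.
\end{enumerate}
Fact \ref{itMax} is the weak maximum principle on $\{w>0\}$: it compares
$w$ with the solution of $-\Delta\zeta=|H|$ in $D$ that vanishes on
$\partial D$.

\medskip
\noindent\textsc{Notation:} For large integers $j$, the sets
$\Omega_j:=\{\rho>1/j\}\Subset M$ have smooth boundary and exhaust $M$. Fix
a smooth non-decreasing function $\chi$ equal to $0$ on $[0,1]$ and to $1$
on $[2,\infty)$, and set $\chi_t:=\chi(\rho/t)$ for $t>0$. Then $\chi_t$
has compact support, and $|d\chi_t|$ is bounded independently of $t$ and
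vanishes where $\rho\geq 2t$. Integrals are over $M$ with respect to
$d\mu^g=\rho^{-n}d\mu^{\gbar}$. Constants $C$ may change from line to line
but never depend on $x$, $j$ or $t$.

\section{Local Yamabe invariant and Sobolev inequality}\label{secYamabe}
The usual Sobolev space $W^{1,2}(M)$ embeds continuously in $L^N(M)$, see
\cite[Lemma 3.6]{Lee}. For a measurable set $V\subset M$, let $\cF(V)$ be
the space of all $u\in W^{1,2}(M)$ that vanish a.e.\ outside $V$. Following
\cite{DiltsMaxwell,GicquaudScalar}, we set
\[
 G_g(u):=\int\bigl(a|du|^2+\scal\,u^2\bigr),\qquad
 \cY_g(V):=\inf_{u\in\cF(V)\setminus\{0\}}\frac{G_g(u)}{\|u\|_{L^N}^2},
\]
with $\inf\emptyset=+\infty$. Truncation and multiplication by $\chi_t$
show that bounded functions with compact support are dense in $\cF(V)$, so
the infimum may be taken over these.

The next inequality is well known. It is needed only for the necessity of
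the condition $\cY_g(\cZ)>0$.

\begin{lemma}\label{lmSobolev}
We have $\|u\|_{L^N}\leq C\|du\|_{L^2}$ for all $u\in W^{1,2}(M)$ with
compact support.
\end{lemma}

\begin{proof}
It suffices to bound $\|u\|_{L^2}$ by $C\|du\|_{L^2}$. If this fails, there
are compactly supported $u_k$ with $\|u_k\|_{L^2}=1$ and
$\|du_k\|_{L^2}\to 0$. A subsequence converges in $L^2_{\mathrm{loc}}$ to a
constant, which is zero because $M$ has infinite volume. Since
$-\Delta\log\rho=n-1+O(\rho)$, the left-hand side of
\[
 \int(-\Delta\log\rho)\,u_k^2=2\int u_k\langle du_k,d\log\rho\rangle
\]
then tends to $n-1$, whereas the right-hand side tends to $0$.
\end{proof}

\section{Prescribing non-positive scalar curvature}\label{secMain}
The following is \cite[Theorem 4.1]{GicquaudScalar}. It is stated there for
$p>\max\{2,n/2\}$, but $p>n/2$ is enough.

\begin{theorem}[Gicquaud]\label{thmMain}
Let $(M,g)$ be $C^{l,\beta}$-asymptotically hyperbolic, with $l\geq 2$ and
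$\beta\in[0,1)$. Let $n/2<p<\infty$ and $\delta\in(0,n)$. Suppose that
$\hscal\leq 0$ and $\hscal-\scal\in X^{0,p}_\delta$, and set
$\cZ:=\{\hscal=0\}$. Then the two conditions below are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itExists} Equation \eqref{eqPSC} has a positive solution $\phi$
with $\phi-1\in X^{2,p}_\delta$;
\item\label{itPositive} $\cY_g(\cZ)>0$.
\end{enumerate}
The solution in \ref{itExists} is unique.
\end{theorem}

We begin with the easy implication and with uniqueness. A solution as in
\ref{itExists} is continuous and tends to $1$ at infinity, so it lies
between two positive constants.

\begin{proof}[Proof of \ref{itExists} $\Rightarrow$ \ref{itPositive}]
Let $u\in\cF(\cZ)$ be bounded with compact support. As $\hscal\,u=0$ a.e.,
testing \eqref{eqPSC} against $u^2/\phi$ gives
$\int\scal\,u^2=-a\int\langle d\phi,d(u^2/\phi)\rangle$. Hence, by Lemma
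\ref{lmSobolev} applied to $u/\phi$,
\[
 G_g(u)=a\int\Bigl(|du|^2-\bigl\langle d\phi,d(u^2/\phi)\bigr\rangle\Bigr)
 =a\int\phi^2\,|d(u/\phi)|^2\geq C^{-1}\|u\|_{L^N}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\phi_1,\phi_2$ be as in \ref{itExists} and let $\lambda>1$. The
function $\zeta:=\max\{\phi_1/\phi_2-\lambda,0\}$ has compact support. Test
the equation for $\phi_1$ against $\phi_2\zeta$ and the equation for
$\phi_2$ against $\phi_1\zeta$, and subtract:
\[
 a\int\phi_2^2\,|d\zeta|^2
 =\int\hscal\,\phi_1\phi_2\bigl(\phi_1^{N-2}-\phi_2^{N-2}\bigr)\zeta\leq 0.
\]
So $\zeta\equiv 0$. Letting $\lambda\to 1$ gives $\phi_1\leq\phi_2$, and
equality follows by symmetry.
\end{proof}

For the converse implication, all the information at infinity comes from
the following linear estimate.

\begin{proposition}\label{propDecay}
Let $c\geq 0$, and let $\alpha,\gamma>0$ both satisfy the inequality
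$s(s+1-n)<c$. Let $H\in X^{0,p}_\alpha$ and $P\in X^{0,p}_\epsilon$, with
$\epsilon>0$, be non-negative. There is a constant $C$ such that every
compactly supported function $v\geq 0$ in $C^0(M)\cap W^{1,2}(M)$ with
\[
 -\Delta v+cv\leq Pv+H\quad\text{on }\{v>0\}
\]
satisfies
\[
 v\leq C\bigl(\rho^\alpha+(\max v)\,\rho^\gamma\bigr).
\]
\end{proposition}

\begin{proof}
Assume $v\not\equiv 0$ and set $b:=\rho^\alpha+(\max v)\rho^\gamma$. Let
$x$ be a point where $v/b$ attains its maximum $A>0$. We must bound $A$
independently of $v$. Since $A\leq\rho(x)^{-\gamma}$, we may assume that
$\rho(x)\leq\rho_0$, for a small $\rho_0>0$ independent of $v$.

By \eqref{eqAsymptotics}, there are constants $\sigma,\Lambda>0$ such that,
for all small enough $\rho_0$,
\[
 \Lambda^{-1}b(x)\leq b\leq\Lambda\,b(x)
 \quad\text{and}\quad
 -\Delta b+cb\geq\sigma\,b(x)\quad\text{on }B(x).
\]
These constants do not depend on $v$, because the inequalities hold for
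$\rho^\alpha$ and $\rho^\gamma$ separately. A fixed bump function on the
unit ball gives $\eta\in C_c^\infty(B(x))$ with $0\leq\eta\leq 1$,
$\eta(x)=1$ and $|\Delta\eta|\leq C$. Choose $\tau\in(0,\Lambda^{-1}]$,
independent of $v$, $x$ and $\rho_0$, with
$\tau(|\Delta\eta|+c)\leq\sigma$. Then $z:=b-\tau b(x)\eta$ satisfies
$z\geq 0$ and $-\Delta z+cz\geq 0$ on $B(x)$.

The function $w:=v-Az$ is non-positive on $\partial B(x)$, and
$w(x)=\tau A\,b(x)$. Where $w>0$ we also have $v>0$, so that
\[
 -\Delta w\leq-\Delta w+cw\leq Pv+H\leq\Lambda A\,b(x)P+H.
\]
By \ref{itMax} on $B(x)$,
\[
 \tau A\,b(x)\leq C\bigl(A\,b(x)\rho(x)^\epsilon+\rho(x)^\alpha\bigr)
 \leq C\,(A\rho_0^\epsilon+1)\,b(x),
\]
with $C$ independent of $v$ and $\rho_0$. If $\rho_0$ is chosen so that
$C\rho_0^\epsilon\leq\tau/2$, this gives $A\leq 2C/\tau$.
\end{proof}

We now prove \ref{itPositive} $\Rightarrow$ \ref{itExists} in four steps.
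Set
\[
 \hscal_j:=\hscal-\frac{\rho^\delta}{j},\qquad
 h:=|\scal-\hscal|+\rho^\delta\in X^{0,p}_\delta,\qquad
 \delta':=\min\{\delta,1\},
\]
so that $\hscal_j<0$ and $|\scal-\hscal_j|\leq h$.

\begin{step}[Approximate solutions]\label{stepApprox}
For each large $j$ there is a non-negative $\phi_j\in W^{2,p}(\Omega_j)$
such that
\begin{equation}\label{eqApprox}
 -a\Delta\phi_j+\scal\,\phi_j=\hscal_j\,\phi_j^{N-1}\ \text{ in }\Omega_j,
 \qquad\phi_j=1\ \text{ on }\partial\Omega_j.
\end{equation}
\end{step}

\begin{proof}
This is the usual sub- and supersolution argument, with constant barriers.
On $\Omega_j$ the function $\hscal_j$ is bounded away from zero, so
$\scal-\hscal_jT^{N-2}\geq 0$ there for some $T=T_j\geq 1$. Let
$\theta:\bR\to[0,T]$ be the nearest point projection. To
$\psi\in C^0(\overline{\Omega_j})$ associate the solution $\phi$ of
\[
 a\Delta\phi=\scal\,\theta(\psi)-\hscal_j\,\theta(\psi)^{N-1},
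 \qquad\phi|_{\partial\Omega_j}=1.
\]
By \ref{itDirichlet}, this is a continuous map from
$C^0(\overline{\Omega_j})$ to itself whose image is bounded in
$W^{2,p}(\Omega_j)$, hence relatively compact. Schauder's theorem gives a
fixed point $\phi_j$. It is harmonic on $\{\phi_j<0\}$ and subharmonic on
$\{\phi_j>T\}$, so both sets are empty by the maximum principle. Thus
$\theta(\phi_j)=\phi_j$.
\end{proof}

Extend $\phi_j$ by $1$ outside $\Omega_j$, and set $v_j:=|\phi_j-1|$ and
$m_j:=\max\phi_j\geq 1$. Then $v_j\in C^0(M)\cap W^{1,2}(M)$ has compact
support and $\max v_j\leq m_j$.

\begin{step}[The two-weight estimate]\label{stepEstimate}
We have $v_j\leq C\bigl(\rho^{\delta'}+m_j\,\rho^{n/2}\bigr)$.
\end{step}

\begin{proof}
Write \eqref{eqApprox} as
\[
 a\Delta\phi_j=(\scal-\hscal_j)\,\phi_j
   +|\hscal_j|\,\bigl(\phi_j^{N-1}-\phi_j\bigr).
\]
The last term is non-negative where $\phi_j>1$ and non-positive where
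$\phi_j<1$. Therefore
\[
 -a\Delta v_j\leq h\phi_j\leq hv_j+h\quad\text{on }\{v_j>0\}.
\]
Apply Proposition \ref{propDecay} with $c=0$, $P=H=h/a$, $\alpha=\delta'$
and $\gamma=n/2$. Both exponents are admissible, since they lie in
$(0,n-1)$.
\end{proof}

\begin{step}[No blow-up]\label{stepBound}
If $\cY_g(\cZ)>0$, the sequence $(m_j)$ is bounded.
\end{step}

\begin{proof}
Suppose that $m_j\to\infty$ along a subsequence, and set $u_j:=\phi_j/m_j$.
By Step \ref{stepEstimate},
\begin{equation}\label{eqNormalized}
 \max u_j=1,\qquad 0\leq u_j\leq C\bigl(m_j^{-1}+\rho^{n/2}\bigr).
\end{equation}
For $j>1/t$, testing \eqref{eqApprox} against $\chi_t^2u_j/m_j$ gives
\begin{equation}\label{eqEnergy}
 G_g(\chi_tu_j)+m_j^{N-2}\int|\hscal_j|\,\chi_t^2u_j^N
 =a\int|d\chi_t|^2u_j^2.
\end{equation}
Since $\scal$ and $u_j$ are bounded, for each fixed $t$ both
$\int|d(\chi_tu_j)|^2$ and the second term of \eqref{eqEnergy} are bounded
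in $j$. So a subsequence of $(u_j)$ converges to some $u$ weakly in
$W^{1,2}_{\mathrm{loc}}$, strongly in $L^2_{\mathrm{loc}}$ and a.e. As
$m_j\to\infty$, Fatou's lemma gives $\hscal\,u=0$ a.e., that is,
$\chi_tu\in\cF(\cZ)$ for all $t$. By \eqref{eqNormalized},
$0\leq u\leq C\rho^{n/2}$. The Dirichlet integral is weakly lower
semicontinuous, so \eqref{eqEnergy} yields
\begin{equation}\label{eqLimit}
 G_g(\chi_tu)\leq a\int|d\chi_t|^2u^2
 \leq C\vol_{\gbar}\bigl(\{\rho\leq 2t\}\bigr)\leq Ct.
\end{equation}

We check that $u\not\equiv 0$. By \eqref{eqNormalized}, we can fix $k$ such
that $u_j\leq 1/2$ outside $\Omega_k$ for all large $j$. In $\Omega_k$, the
function $u_j$ reaches the value $1$ and satisfies
$-a\Delta u_j\leq|\scal|\,u_j$. Applying \ref{itMax} to $u_j-1/2$, we find
$1/2\leq C\|u_j\|_{L^p(\Omega_k)}$. By dominated convergence, $u$ satisfies
the same inequality.

Hence $\|\chi_tu\|_{L^N}$ stays away from zero as $t\to 0$, and
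\eqref{eqLimit} gives $\cY_g(\cZ)\leq 0$, a contradiction.
\end{proof}

\begin{step}[Passage to the limit]\label{stepLimit}
If $(m_j)$ is bounded, a subsequence of $(\phi_j)$ converges to a positive
solution $\phi$ of \eqref{eqPSC} with $\phi-1\in X^{2,p}_\delta$.
\end{step}

\begin{proof}
Step \ref{stepEstimate} now gives $v_j\leq C\rho^{\delta'}$. This time we
write \eqref{eqApprox} as
\[
 a\Delta\phi_j=(\scal-\hscal_j)\,\phi_j^{N-1}
   -\scal\,\bigl(\phi_j^{N-1}-\phi_j\bigr).
\]
On bounded subsets of $[0,\infty)$ we have
$y^{N-1}-y=(N-2)(y-1)+O\bigl((y-1)^2\bigr)$. Together with
\eqref{eqAsymptotics} and the identity $n(n-1)(N-2)=an$, this shows that
\begin{equation}\label{eqLinearized}
 \bigl|\Delta\phi_j-n(\phi_j-1)\bigr|\leq C\rho^{\delta'}v_j+Ch
 \quad\text{in }\Omega_j.
\end{equation}
In particular, $-\Delta v_j+nv_j\leq C\rho^{\delta'}v_j+Ch$ on $\{v_j>0\}$.
Since
\[
 n-\delta(\delta+1-n)=(n-\delta)(1+\delta)>0,
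\]
Proposition \ref{propDecay} applies with $c=n$ and $\alpha=\gamma=\delta$,
and gives $v_j\leq C\rho^\delta$. Then $|\Delta\phi_j|\leq Ch$ in
$\Omega_j$ by \eqref{eqLinearized}, and \ref{itInterior} yields
\[
 \|\phi_j-1\|_{W^{2,p}(B'(x))}\leq C\rho(x)^\delta
 \quad\text{whenever }B(x)\subset\Omega_j.
\]
So a subsequence converges, weakly in $W^{2,p}_{\mathrm{loc}}$ and locally
uniformly, to a function $\phi\geq 0$ with $\phi-1\in X^{2,p}_\delta$. As
$\hscal_j-\hscal\to 0$ uniformly, $\phi$ solves \eqref{eqPSC}.

It remains to see that $\phi>0$. Fix $k$ such that $\phi\geq 1/2$ outside
$\Omega_k$. For $\epsilon>0$, the function $w:=-\log(2\phi+\epsilon)$ is
negative on $\partial\Omega_k$ and satisfies
\[
 -\Delta w=\frac{2\Delta\phi}{2\phi+\epsilon}-|dw|^2
 \leq\frac1a\bigl|\scal-\hscal\,\phi^{N-2}\bigr|\in L^p(\Omega_k).
\]
By \ref{itMax}, $w$ is bounded above on $\Omega_k$ independently of
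$\epsilon$. Letting $\epsilon\to 0$ shows that $\phi>0$ on $\Omega_k$ as
well.
\end{proof}

Steps \ref{stepBound} and \ref{stepLimit} give
\ref{itPositive} $\Rightarrow$ \ref{itExists}, which completes the proof of
Theorem \ref{thmMain}.

\begin{thebibliography}{99}

\bibitem{AvilesMcOwen}
P.~Aviles and R.~C. McOwen, \emph{Conformal deformation to constant
negative scalar curvature on noncompact Riemannian manifolds},
J. Differential Geom. \textbf{27} (1988), 225--239.

\bibitem{BrezisOswald}
H.~Brezis and L.~Oswald, \emph{Remarks on sublinear elliptic equations},
Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem{DiltsMaxwell}
J.~Dilts and D.~Maxwell, \emph{Yamabe classification and prescribed scalar
curvature in the asymptotically Euclidean setting}, Comm. Anal. Geom.
\textbf{26} (2018), 1127--1168; arXiv:1503.04172.

\bibitem{Du}
Y.~Du, \emph{Order structure and topological methods in nonlinear partial
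differential equations. Vol.~1: Maximum principles and applications},
World Scientific, 2006.

\bibitem{GicquaudScalar}
R.~Gicquaud, \emph{Prescribed non positive scalar curvature on
asymptotically hyperbolic manifolds with application to the Lichnerowicz
equation}, arXiv:1909.05343 (2019).

\bibitem{GicquaudNew}
R.~Gicquaud, \emph{Existence of solutions to the Lichnerowicz equation: a
new proof}, arXiv:1911.06381 (2019).

\bibitem{GicquaudSakovich}
R.~Gicquaud and A.~Sakovich, \emph{A large class of non-constant mean
curvature solutions of the Einstein constraint equations on an
asymptotically hyperbolic manifold}, Comm. Math. Phys. \textbf{310} (2012),
705--763; arXiv:1012.2246.

\bibitem{GilbargTrudinger}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{GrahamLee}
C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed
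conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{Lee}
J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally
compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no.~864.

\bibitem{Ouyang}
T.~Ouyang, \emph{On the positive solutions of semilinear equations
$\Delta u+\lambda u-hu^p=0$ on the compact manifolds}, Trans. Amer. Math.
Soc. \textbf{331} (1992), 503--527.

\bibitem{PRS}
S.~Pigola, M.~Rigoli and A.~G. Setti, \emph{Existence and non-existence
results for a logistic-type equation on manifolds}, arXiv:0706.0150 (2007).

\bibitem{Rauzy}
A.~Rauzy, \emph{Courbures scalaires des vari\'et\'es d'invariant conforme
n\'egatif}, Trans. Amer. Math. Soc. \textbf{347} (1995), 4729--4745.

\bibitem{Tang}
J.~J. Tang, \emph{Solvability of the equation
$\Delta_gu+\tilde Su^\sigma=Su$ on manifolds}, Proc. Amer. Math. Soc.
\textbf{121} (1994), 83--92.

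\end{thebibliography}

\end{document}
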